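# A direct proof of Heiermann's irreducibility theorem for standard modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiermann proved that a standard module of a $p$-adic group is irreducible whenever a generic standard module with the same $\mu$-function and the same exponents is irreducible. His proof rests on the residual point theorem, the tempered $L$-function theorem and the standard module theorem. We give a short proof that uses none of them. It needs no residue calculus, no affine Hecke algebras and no case analysis. The standard module theorem comes out as a special case.

## 1. The theorem

Let $F$ be a non-archimedean local field of characteristic $0$. Groups are groups of $F$-points of connected reductive groups, and Levi subgroups are semistandard. For a Levi subgroup $M$ of $G$ we use the usual notation $A_M$, $a_M=a_M^G\oplus a_G$, $a_M^*$ and $H_M:M\to a_M$. The torus of unramified characters is $X(M)$, and $\rho_\lambda$ is the twist of $\rho$ by $\lambda\in a_{M,\mathbb C}^*$.

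Parabolic induction $i$ and Jacquet functors $r$ are normalized. A *constituent* is an irreducible subquotient. The constituents of $i_M^G\rho$ do not depend on the parabolic subgroup used. *Discrete* means irreducible and essentially square-integrable. A standard module is written $I(P,\tau,\nu)$ and its Langlands quotient $J(P,\tau,\nu)$. If $\pi=J(P,\tau,\nu)$, we put $\nu(\pi)=\nu$.

The setting is that of [H2]. The group $G$ is arbitrary, with minimal Levi subgroup $M_0$. The group $G'$ is quasi-split, with a standard Levi subgroup $M_0'$. We are given an isomorphism $\varphi:a_{M_0}^*\to a_{M_0'}^*$ of the based root data of $(G,A_{M_0})$ and $(G',A_{M_0'})$.

We identify the two spaces by $\varphi$. Levi subgroups $L\supset M_0$ then correspond to Levi subgroups $L'\supset M_0'$ by $a_L^*=a_{L'}^*$, and standard parabolic subgroups correspond likewise. Fix a Weyl-invariant inner product for $G'$. It makes the root reflections of $a_{M_0}^*$ orthogonal, so it is also Weyl-invariant for $G$.

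Let $\sigma$ be a unitary irreducible cuspidal representation of a standard Levi subgroup $M_1$ of $G$. Let $\sigma'$ be a unitary generic discrete representation of $M_1'$. Assume that, for some constant $c$,
$$\mu^G(\sigma_\lambda)=c\,\mu^{G'}(\sigma'_\lambda)\qquad(\lambda\in a_{M_1}^*).\tag{1}$$

**Theorem A** ([H2, Theorem 2.7]). *Let $P$ be a standard parabolic subgroup with Levi factor $M\supset M_1$. Let $\lambda_1\in a_{M_1}^*$ and $\nu\in a_M^{*+}$. Let $\tau$ be a tempered constituent of $i_{M_1}^M\sigma_{\lambda_1}$, and let $\tau'$ be a generic tempered constituent of $i_{M_1'}^{M'}\sigma'_{\lambda_1}$.*

*If $I(P',\tau',\nu)$ is irreducible, or if $J(P',\tau',\nu)$ is generic, then $I(P,\tau,\nu)$ is irreducible.*

In Definition 2.6 of [H2], condition (1) is printed with superscripts $M,M'$. The proof there uses $G,G'$, and this is necessary. Otherwise $G=G'=GL_2$, $\tau=1\otimes1$, $\tau'=\chi\otimes 1$ with $\chi$ unitary and ramified, and $\nu=(\frac12,-\frac12)$ would be a counterexample.

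We deduce Theorem A from an inequality.

**Theorem B.** *Assume (1), and let $\lambda\in a_{M_1}^*$. If $\pi$ is any constituent of $i_{M_1}^G\sigma_\lambda$ and $\pi'$ is a generic constituent of $i_{M_1'}^{G'}\sigma'_\lambda$, then $\|\nu(\pi')\|\le\|\nu(\pi)\|$.*

The application to Vogan $L$-packets is in §6.

### Previous work

Mœglin and Waldspurger [MW] proved the irreducibility of standard modules in generic packets of orthogonal and symplectic groups. Gan and Ichino [GI] gave a proof for unitary groups. The only proof of the general theorem that I know is Heiermann's. It uses three results.

1. The residual point theorem [H1], in both directions. Its proof uses a multidimensional residue calculus and Opdam's work on affine Hecke algebras [Op].
2. The tempered $L$-function theorem of Heiermann and Opdam [HO]. Its proof uses the first result and a case analysis in corank two to reduce to the Iwahori-spherical case [MS].
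3. The theorems of Heiermann and Muić [HM] on temperedness of generic constituents and on the standard module conjecture. These rest on the first two results.

### What is new

The contribution is the proof. It replaces this whole chain by three short arguments, starting from classical harmonic analysis and Shahidi's papers of 1981 and 1990.

* Proposition 2 bounds the pole order of $\mu$ from below at the support of a discrete representation. This is a weak form of one direction of [H1], and it is all we need. We prove it by evaluating the Plancherel formula on one sequence of test functions.
* Lemma 3 shows that in the generic case the real poles of $\mu$ define a root system. In substance this is the condition on parameters verified in [HO]. Our proof is uniform.
* Proposition 4 obtains temperedness of generic representations from a dimension count for $\mathfrak{sl}_2$.

Several ideas are borrowed. Comparing Langlands exponents is Muić's idea [Mu]. Comparing the pole of $\mu$ with the local coefficient comes from [HM]. The auxiliary groups in §4 are Arthur's. The construction of the $\mathfrak{sl}_2$-triple is familiar from Bala–Carter theory, and Lemma 1 is a partial fraction argument of the kind used in [BV].

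## 2. Classical facts

Besides the theory of cuspidal support and the geometric lemma, we use the following facts for general $G$.

**(F1) Langlands classification** [BW, XI.2; Ko]. The quotient $J(P,\tau,\nu)$ occurs once in $I(P,\tau,\nu)$. Every other constituent $\pi$ has $\nu(\pi)<\nu$ in the dominance order, and hence $\|\nu(\pi)\|<\|\nu\|$.

Consequently, if $\tau$ is a tempered representation of $L$ and $\eta\in a_L^*$ is arbitrary, all constituents $\pi$ of $i_L^G\tau_\eta$ satisfy $\|\nu(\pi)\|\le\|\eta\|$. (Induce first to the Levi subgroup centralizing $\eta$.) Also, every irreducible $\pi$ is a constituent of some $i_L^G\delta_{\nu(\pi)}$ with $\delta$ unitary and discrete.

**(F2) The $\mu$-function** [W, IV.3, V.2]. Let $\delta$ be a discrete representation of $L$. Then $\chi\mapsto\mu^G(\delta\otimes\chi)$ is a nonzero rational function on $X(L)$. It is invariant under $X(G)$ and compatible with conjugation. It is regular where $\delta\otimes\chi$ is unitary.

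Let $\Sigma_L$ be the set of reduced roots of $A_L$, taken up to sign. For $\alpha\in\Sigma_L$, let $L_\alpha$ be the corresponding Levi subgroup in which $L$ is maximal. Then
$$\mu^G(\delta_\lambda)=\prod_{\alpha\in\Sigma_L}\mu^{L_\alpha}(\delta_\lambda),$$
and the factor indexed by $\alpha$ depends only on $\langle\lambda,\alpha^\vee\rangle$. If $\delta$ is a constituent of $i_M^L\rho$ with $\rho$ cuspidal, functoriality of intertwining operators gives
$$\mu^G(\delta_\lambda)=\text{const}\cdot\prod_{\alpha\in\Sigma_M,\ M_\alpha\not\subset L}\mu^{M_\alpha}(\rho_\lambda)\qquad(\lambda\in a_{L,\mathbb C}^*);$$
see also [So, Theorem C].

The *pole order* of $f/g$ at a point is the vanishing order of $g$ minus that of $f$. It may be negative, and it is additive in products. Define the *excess*
$$\varepsilon^G(\delta)=\bigl(\text{pole order of }\lambda\mapsto\mu^G(\delta_\lambda)\text{ at }0\bigr)-\dim a_L^G .$$
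If $M_\alpha\not\subset L$, then $\alpha^\vee$ is nonzero on $a_L^*$, so restriction to $a_L^*$ does not change the order of the corresponding factor. Hence, for $\rho$ and $\delta$ as above,
$$\varepsilon^G(\rho)=\varepsilon^L(\rho)+\varepsilon^G(\delta).\tag{2}$$

**(F3) Plancherel formula** [W, VIII.1]. Let $K$ be a compact open subgroup. For bi-$K$-invariant $f\in C_c^\infty(G)$,
$$f(1)=\sum_{(L,\delta)}c_\delta\int_{\chi\in X(L)\text{ unitary}}\mu^G(\delta\otimes\chi)\,\operatorname{tr}i_L^G(\delta\otimes\chi)(f)\,d\chi,\qquad c_\delta>0 .$$
The sum is finite. It runs over the unitary discrete $\delta$ with $(i_L^G\delta)^K\ne0$, up to conjugation and unitary unramified twist.

**(F4) Bernstein centre** [Be]. Let $\Omega$ be a component of the variety of cuspidal supports. A regular function $z$ on $\Omega$, extended by zero, is given by an invariant distribution. Convolution with it preserves $C_c^\infty(G)$. It acts on an irreducible representation by the value of $z$ at the cuspidal support.

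**(F5) Casselman's trace identity** [Ca]. Let $K$ have an Iwahori factorization with respect to $P=MN$, and let $e_K$ be its idempotent. Let $a\in A_M$ strictly contract $N$. For all large $n$, with a bound depending only on $a$ and $K$, and for all admissible $\pi$,
$$\operatorname{tr}\pi(e_Ka^ne_K)=\Delta_P(a)^{n/2}\operatorname{tr}\bigl(a^n\mid(r_P\pi)^{K\cap M}\bigr).$$
Here $\Delta_P$ is the modulus character.

## 3. Discrete representations force poles

Let $\Lambda$ be a lattice of rank $d$. Put $\mathcal T=\operatorname{Hom}(\Lambda,\mathbb C^\times)$, and let $\mathcal T_u$ be its maximal compact subgroup. Consider finitely many functions
$$g_j(t)=1-c_jt^{h_j},\qquad h_j\in\Lambda\setminus\{0\},\quad |c_j|\ne1 .$$
Call $t\in\mathcal T$ a *vertex* if the $h_j$ with $g_j(t)=0$ span $\Lambda_{\mathbb R}$. There are finitely many vertices. If $d=0$, the single point of $\mathcal T$ is a vertex.

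**Lemma 1.** *Let $d\ge1$. Suppose that $R=f/\prod g_j$, with $f\in\mathbb C[\mathcal T]$, has pole order $<d$ at every vertex. Then the $x\in\Lambda$ with $\int_{\mathcal T_u}R(t)t^x\,dt\neq0$ lie in finitely many proper affine subspaces of $\Lambda_{\mathbb R}$.*

*Proof.* Let $D$ be the $\mathbb C[\mathcal T]$-module generated by the fractions $1/\prod_{j\in S}g_j$ for which $\{h_j\}_{j\in S}$ does not span $\Lambda_{\mathbb R}$. Expansion in geometric series on $\mathcal T_u$ shows that every element of $D$ has the stated property. It therefore suffices to show that $R$ lies in the localization $D_t$ for each $t\in\mathcal T$. This is clear unless $t$ is a vertex.

At a vertex $t$, we show by induction on $|S|$ that $D_t$ contains every fraction $f/\prod_{j\in S}g_j$ of pole order $<d$ with $f$ regular at $t$. We may assume that all these $g_j$ vanish at $t$. If their $h_j$ do not span, we are done.

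Otherwise these $g_j$ generate the maximal ideal $\mathfrak m$ of the local ring, and $k=|S|-d\geq0$. The hypothesis says that $f\in\mathfrak m^{k+1}$. So $f=\sum_{j\in S}f_jg_j$ with $f_j\in\mathfrak m^k$. Each fraction $f_j/\prod_{i\in S\setminus\{j\}}g_i$ has pole order at most $d-1$, and the induction hypothesis applies. ∎

**Proposition 2.** *Let $\rho$ be an irreducible cuspidal representation of $M$. If $i_M^G\rho$ has a discrete constituent $\delta_0$, then $\varepsilon^G(\rho)\ge0$.*

*Proof.* We use induction on $\dim a_M^G$. The case $M=G$ is trivial, so let $M\neq G$. After twisting and conjugating, $\delta_0$ is unitary and $\rho$ is a quotient of $r_P\delta_0$ for some $P=MN$. Let $\Omega$ be the component containing $(M,\rho)$, and let $O\subset\Omega$ be the $X(G)$-orbit of this point.

Suppose that $\varepsilon^G(\rho)<0$. By (2) and the induction hypothesis,
$$\varepsilon^G(\delta)<0\quad\text{for every discrete }\delta\text{ of a proper Levi subgroup with cuspidal support in }O.\tag{3}$$
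We construct test functions for which only the discrete terms of the Plancherel formula survive.

*Step 1: a central element.* Choose $K$ as in (F5) with $\rho^{K\cap M}\ne0$. Consider the finitely many pairs $(L,\delta)$ in (F3) with cuspidal support in $\Omega$. We may take $(G,\delta_0)$ to be one of them.

For each pair put $\Lambda_L=H_L(L)\cap a_L^G$. The associated torus is $\mathcal T_L=X(L)/X(G)$. By (F2), each factor $\mu^{L_\alpha}(\delta\otimes\chi)$ is a rational function of one monomial on $\mathcal T_L$, with no pole on the unit circle. So $\mu^G(\delta\otimes\chi)$ has the form $f/\prod g_j$ considered above. Each vertex $\chi$ determines an $X(G)$-orbit in $\Omega$, namely that of the cuspidal support of $\delta\otimes\chi$.

The torus $X(G)$ acts on the affine variety $\Omega$ with finite stabilizers. Its orbits are therefore closed, and invariant functions separate them. Choose an invariant $z\in\mathbb C[\Omega]$ that equals $1$ on $O$ and vanishes on the finitely many other orbits that come from vertices.

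Replace $z$ by a high power. Then, for $L\ne G$, the function
$$R_\delta(\chi)=z(\delta\otimes\chi)\,\mu^G(\delta\otimes\chi)$$
has pole order $<\dim\mathcal T_L$ at every vertex. At vertices over $O$ this is (3), and at the others it follows from the vanishing of $z$. So Lemma 1 applies to $R_\delta$. For $L=G$, the function $R_\delta$ is the constant $0$ or $1$, and $R_{\delta_0}=1$.

*Step 2: the test functions.* Let $a\in A_M$ strictly contract $N$ and satisfy $H_G(a)=0$. Put $f_n=z\,e_Ka^ne_K$. Since $ze_K$ has compact support and $a^n$ leaves every compact set, $f_n(1)=0$ for large $n$.

By the geometric lemma, the constituents of $r_P\,i_L^G(\delta\otimes\chi)$ are of the form $\rho_j\otimes(\chi\circ\operatorname{Ad}w_j)$. Here $w_jMw_j^{-1}\subset L$, and $\rho_j$ and $w_j$ do not depend on $\chi$. The other Weyl elements contribute nothing, because the cuspidal support of $\delta$ lives on a conjugate of $M$.

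Let $\omega_j$ be the central character of $\rho_j$, and put $m_j=\dim\rho_j^{K\cap M}$ and $x_j=H_L(w_jaw_j^{-1})\in\Lambda_L$. For large $n$, (F3)–(F5) give
$$0=\sum_{(L,\delta)}c_\delta\sum_jm_j\,\omega_j(a)^n\int_{\mathcal T_{L,u}}R_\delta(t)\,t^{nx_j}\,dt,\tag{4}$$
where the Haar measures are normalized to have mass one.

*Step 3: the choice of $a$.* Each $x_j$ is the image of $H_M(a)$ under a surjective linear map $a_M^G\to a_L^G$. The allowed values of $H_M(a)$ are the points of a full lattice of $a_M^G$ that lie in an open cone. We can therefore choose $a$ so that, for $L\neq G$, no $x_j$ is parallel to any of the affine subspaces that Lemma 1 gives for $R_\delta$.

All terms of (4) with $L\ne G$ then vanish for large $n$. What remains is a vanishing linear combination of the geometric sequences $\omega_j(a)^n$. Its coefficients are nonnegative, and the coefficient coming from $\delta_0$ and $\rho$ is positive. This contradicts the linear independence of geometric sequences with distinct nonzero ratios. ∎

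## 4. Poles force generic representations to be tempered

In this section $G$ is quasi-split, with a Borel subgroup $B$ and a maximal torus $T\subset B$. "Generic" means generic for some nondegenerate character. For a standard Levi subgroup $M$ we represent $\Sigma_M$ by positive roots. We write $f\sim g$ if $f/g$ is regular and nonzero at all real points.

### 4.1 The facts used

**(G1) Heredity** [Ro]. For irreducible $\theta$, the representation $i_L^G\theta$ has a generic constituent if and only if $\theta$ is generic.

**(G2) Local coefficients** [Sh81, §3]. Let $Q=M_QN_Q$ be a standard parabolic subgroup. Let $\tau$ be an irreducible generic tempered subrepresentation of $i_M^{M_Q}\sigma_{\lambda_1}$, induced from a standard parabolic subgroup, with $\sigma$ unitary and cuspidal. By [Sh81, Proposition 3.2.1], its local coefficient satisfies
$$C^G(\tau_\xi)\sim\prod_{\alpha\in\Sigma_M\text{ occurring in }N_Q}C^{M_\alpha}(\sigma_{\lambda_1+\xi})\qquad(\xi\in a_{M_Q}^*).$$

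If $J(Q,\tau,\nu)$ is generic, then $C^G(\tau_\xi)$ is regular at $\xi=\nu$. Indeed, $C^G$ is defined by $W=C^G\cdot W'\circ A$. Here $W$ and $W'$ are the holomorphic, nowhere zero Whittaker functionals, and $A$ is the long intertwining operator. At $\nu$, the operator $A$ is regular with image $J(Q,\tau,\nu)$. If this image is generic, $W'$ is nonzero on it, by exactness and uniqueness of Whittaker functionals.

**(G3) The cuspidal rank one case** [Sh90, Theorem 3.5, Corollary 3.6, Proposition 7.3, Corollary 7.6]. Let $M$ be a maximal standard Levi subgroup of $G$, and let $\sigma$ be unitary, generic and cuspidal. Pairing with the rational characters of $M$ gives a map $X_*(T)\to a_M$. The images of the positive absolute coroots outside $M$ are $b,2b,\dots,mb$ for some $b$. Let $r_i$ be the representation of ${}^LM$ on the sum of the dual root spaces belonging to $ib$. Then
$$C^G(\sigma_\lambda)\sim\prod_{i}\gamma\bigl(ib(\lambda),\sigma,r_i\bigr),\qquad \mu^G(\sigma_\lambda)\sim C^G(\sigma_\lambda)\,C^G(\sigma_{-\lambda}),$$
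and
$$\gamma(s,\sigma,r_i)\sim\Bigl(\frac{s}{1-s}\Bigr)^{n_i}$$
for integers $n_i\ge0$ with $\sum_i n_i\le1$. In particular $\mu^G$ determines $C^G$ up to $\sim$, so the choices of characters and Weyl representatives do not matter here.

**(G4) Shahidi's induction, in Arthur's form** [Sh90, §§4–6; Sh10, Remark 6.3.7]. In the situation of (G3), the absolute coroots with image in $\mathbb Z\cdot ib$ form a closed Galois-stable subsystem. This subsystem defines a quasi-split group $G_i$ with the same torus $T$. The group $G_i$ has $M$ as a maximal Levi subgroup. Its first representation is $r_i$, and its first $\gamma$-factor is $\gamma(s,\sigma,r_i)$.

We recall why the factors for $G$ and $G_i$ agree. Globalize $(G,M,\sigma)$ as in [Sh90, §5], with spherical components at all other finite places. The same recipe then globalizes $G_i$. The two factors occur in the functional equation of the same partial $L$-function. At every other place, both are the Artin factors of $r_i$ [Sh90, Theorem 3.5]. So they agree at the given place too.

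**(G5) Harish-Chandra's criterion** [Si, §5.4.2]. Let $M$ be maximal in $G$, and let $\sigma$ be unitary and cuspidal. If $\mu^G(\sigma)=0$, there is $w\in N_G(M)\setminus M$ with $w\sigma\cong\sigma$. Such a $w$ acts by $1$ on $a_G$ and by $-1$ on $a_M^G$.

### 4.2 A root system

Let $M$ be any standard Levi subgroup, and let $\sigma$ be a unitary generic cuspidal representation of $M$. For $\alpha\in\Sigma_M$, apply (G3) to $M\subset M_\alpha$. If all $n_i$ are zero, then $C^{M_\alpha}\sim1$. Otherwise $n_i=1$ for exactly one $i$, and we put $\beta_\alpha=ib$. This is a positive multiple of $\alpha^\vee$.

Let $\Phi\subset a_M^G$ be the set of all $\pm\beta_\alpha$. By (G3) and (F2), for every Levi subgroup $L\supset M$,
$$C^{M_\alpha}(\sigma_\lambda)\sim\frac{\beta_\alpha(\lambda)}{1-\beta_\alpha(\lambda)},\qquad \mu^L(\sigma_\lambda)\sim\prod_{\beta\in\Phi\cap a_M^L}\frac{\beta(\lambda)}{1-\beta(\lambda)}.\tag{5}$$

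**Lemma 3.** *The set $\Phi$ is a reduced crystallographic root system in its span.*

*Proof.* By construction, the only multiples of $\beta\in\Phi$ that lie in $\Phi$ are $\pm\beta$. Let $\beta=\beta_\alpha=ib$, and let $s_\beta$ be the orthogonal reflection in $\beta$.

Since $\mu^{M_\alpha}(\sigma)=0$, (G5) shows that $s_\beta$ is induced by an element that fixes $\sigma$. Hence $\mu^G(\sigma_\lambda)$ is $s_\beta$-invariant. Its real polar hyperplanes are the hyperplanes $\{\beta'=1\}$ with $\beta'\in\Phi$. Therefore $s_\beta\Phi=\Phi$.

For integrality, let $H=(M_\alpha)_i$ be the group in (G4). By (G4), and by (G3) applied to $H$, we have $\mu^H(\sigma)=0$. So (G5), applied to $H$, shows that $s_\beta$ is also induced by an element $u$ of the Weyl group of $(H,T)$.

For $x\in X_*(T)$, the difference $ux-x$ is an integral combination of absolute coroots of $H$. Its image in $a_M$ therefore lies in $\mathbb Z\beta$. Every $\beta'\in\Phi$ is the image of some $x\in X_*(T)$. Thus $s_\beta\beta'-\beta'\in\mathbb Z\beta$. ∎

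### 4.3 The dimension count

We use one standard fact about Lie algebras, due to Vinberg [Kn, Theorem 10.19]. If $\bigoplus_{j\in\mathbb Z}\mathfrak l_j$ is a graded complex reductive Lie algebra with centre in degree $0$, then $[e,\mathfrak l_0]=\mathfrak l_1$ for some $e\in\mathfrak l_1$.

**Proposition 4.** *Let $\pi$ be an irreducible generic representation of $G$, and let $\rho$ lie in its cuspidal support. If $\varepsilon^G(\rho)\ge0$, then $\pi$ is essentially tempered.*

*Proof.* Write $\pi=J(Q,\tau,\nu)$. After a twist, $\nu$ is orthogonal to $a_G^*$. We assume $\nu\ne0$ and show that $\varepsilon^G(\rho)<0$.

Using standard parabolic subgroups, choose embeddings $\tau\subset i_L^{M_Q}\delta$ and $\delta\subset i_M^L\sigma_{\lambda_1}$. Here $\delta$ is unitary and discrete, $\sigma$ is unitary and cuspidal, and $\lambda_1\in(a_M^L)^*$. By (G1), $\tau$ and $\sigma$ are generic. Put $\lambda=\lambda_1+\nu$. Then $\rho$ is conjugate to $\sigma_\lambda$.

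By Lemma 3 there is a complex reductive Lie algebra $\mathfrak g$ with Cartan subalgebra $(a_M^G)^*_{\mathbb C}$, roots $\Phi$ and root reflections $s_\beta$. Let $\mathfrak l$ be the reductive subalgebra spanned by $(a_M^L)^*_{\mathbb C}$ and the root spaces of $\Phi\cap a_M^L$. It contains $\lambda_1$ and commutes with $\nu$.

For an $\operatorname{ad}\lambda$-stable subspace $V$, write $V_j$ for the $j$-eigenspace of $\operatorname{ad}\lambda$. By (5),
$$\varepsilon^G(\sigma_\lambda)=\dim\mathfrak g_1-\dim\mathfrak g_0,\qquad\varepsilon^L(\sigma_{\lambda_1})=\dim\mathfrak l_1-\dim\mathfrak l_0 .$$

Choose $e\in\mathfrak l_1$ with $[e,\mathfrak l_0]=\mathfrak l_1$. Proposition 2, applied to $\delta$, gives $\dim\mathfrak l_1\ge\dim\mathfrak l_0$. So $\operatorname{ad}e:\mathfrak l_0\to\mathfrak l_1$ is bijective. By duality for a nondegenerate invariant form, $\operatorname{ad}e:\mathfrak l_{-1}\to\mathfrak l_0$ is also bijective. Choose $f\in\mathfrak l_{-1}$ with $[e,f]=2\lambda_1$. The triple $(e,2\lambda_1,f)$ defines an action of $\mathfrak{sl}_2$ on $\mathfrak g$, possibly trivial, that commutes with $\operatorname{ad}\nu$.

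Write $\mathfrak g=\mathfrak q\oplus\mathfrak n$, where the eigenvalues of $\operatorname{ad}\nu$ are $\le0$ on $\mathfrak q$ and $>0$ on $\mathfrak n$.

Let $V\subset\mathfrak q$ be the eigenspace on which $\operatorname{ad}\nu=-t$, so that $t\ge0$. Then $V_0$ and $V_1$ are the weight spaces of weights $2t$ and $2t+2$ in the $\mathfrak{sl}_2$-module $V$. Hence $e$ maps $V_0$ onto $V_1$. It follows that $\operatorname{ad}e:\mathfrak q_0\to\mathfrak q_1$ is surjective. Its kernel contains $\nu\ne0$, so
$$\dim\mathfrak q_1<\dim\mathfrak q_0 .$$

The roots of $\mathfrak n$ are the $\beta_\alpha$ with $\alpha$ occurring in $N_Q$. By (G2) and (5), the function $s\mapsto C^G(\tau_{s\nu})$ has pole order $\dim\mathfrak n_1-\dim\mathfrak n_0$ at $s=1$. It is regular there because $\pi$ is generic. So
$$\dim\mathfrak n_1\le\dim\mathfrak n_0 .$$

Adding the two inequalities gives $\varepsilon^G(\sigma_\lambda)<0$. ∎

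## 5. Proofs of the theorems

We return to the notation of §1.

*Proof of Theorem B.* By (F1), $\pi$ is a constituent of some $i_L^G\delta_\eta$, with $\delta$ unitary and discrete and $\|\eta\|=\|\nu(\pi)\|$. By uniqueness of cuspidal support, we may conjugate $(L,\delta,\eta)$ so that $L\supset M_1$ and $\delta_\eta$ is a constituent of $i_{M_1}^L\sigma_\lambda$. Comparing central characters shows that $\eta$ is the orthogonal projection of $\lambda$ to $a_L^*$. Proposition 2 gives $\varepsilon^L(\sigma_\lambda)\ge0$.

The rank one factors of $\mu^G$ depend on pairwise nonproportional linear forms. So the order at $\lambda$ of the factor indexed by $\alpha$ equals the order of $\mu^G$ along the hyperplane $\lambda+\ker\alpha^\vee$. The same holds for $G'$. By (1), corresponding factors have the same order at $\lambda$. Therefore
$$\varepsilon^{L'}(\sigma'_\lambda)=\varepsilon^L(\sigma_\lambda)\ge0 .$$
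Let $\rho'$ lie in the cuspidal support of $\sigma'_\lambda$. By (2), and by Proposition 2 for $M_1'$,
$$\varepsilon^{L'}(\rho')=\varepsilon^{M_1'}(\rho')+\varepsilon^{L'}(\sigma'_\lambda)\ge0 .$$

By induction in stages, $\pi'$ is a constituent of $i_{L'}^{G'}\theta$ for some constituent $\theta$ of $i_{M_1'}^{L'}\sigma'_\lambda$. The representation $\theta$ is generic by (G1), so it is essentially tempered by Proposition 4. Since $\sigma'$ is unitary, the central character shows that $\theta$ is the twist of a tempered representation by $\eta$. Now (F1) gives
$$\|\nu(\pi')\|\le\|\eta\|=\|\nu(\pi)\|.\qquad∎$$

*Proof of Theorem A.* If $I(P',\tau',\nu)$ is irreducible, it is generic by (G1). So under either hypothesis $\pi'=J(P',\tau',\nu)$ is generic.

Apply Theorem B with $\lambda=\lambda_1+\nu$. Every constituent $\pi$ of $I(P,\tau,\nu)$ satisfies $\|\nu(\pi)\|\ge\|\nu\|$. By (F1), the only constituent is $J(P,\tau,\nu)$, and it occurs once. ∎

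Taking $G=G'$, $\sigma=\sigma'$ and $\tau=\tau'$ recovers the standard module theorem of [HM, HO]: a standard module with generic Langlands quotient is irreducible.

## 6. Vogan $L$-packets

As in [H2, §3], the application to packets takes the local Langlands correspondence as input. We assume the following usual properties for $G'$, its pure inner forms and their Levi subgroups.

* **(V1)** The correspondence is compatible with unramified twists and with the Langlands classification. Tempered representations correspond to bounded parameters, and discrete representations to discrete parameters.
* **(V2)** For each Whittaker datum, every tempered packet has exactly one generic member.
* **(V3)** Infinitesimal parameters are compatible with parabolic induction.
* **(V4)** The members of a discrete packet of a Levi subgroup have proportional $\mu$-functions.

For classical groups, the correspondence and its properties are supplied by [A, Mok, KMSW, Mœ]. Property (V4) follows there from the formula for Plancherel measures in terms of the parameter; see [DHKM, §7] and [CZ]. For even special orthogonal groups one works up to the outer automorphism, which affects neither genericity nor irreducibility.

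**Corollary** ([H2, Theorem 3.2]). *Assume (V1)–(V4). Let $\Pi$ be the Vogan $L$-packet of $J(P',\tau',\nu)$, where $\tau'$ is tempered and $\psi'$-generic. The following are equivalent.*

1. *$I(P',\tau',\nu)$ is irreducible.*
2. *The standard module of every member of $\Pi$ is irreducible.*
3. *$J(P',\tau',\nu)$ is $\psi'$-generic.*
4. *$\Pi$ contains a generic representation.*

*Proof.* The implications $2\Rightarrow1\Rightarrow3\Rightarrow4$ are immediate, using heredity for the middle one.

Assume 3. By (V1), any member of $\Pi$ has the form $J(P,\tau,\nu)$, where $\tau$ has the same parameter as $\tau'$. Let $\sigma_{\lambda_1}$ lie in the cuspidal support of $\tau$, with $\sigma$ a unitary representation of a standard Levi subgroup $M_1$. Let $\sigma'$ be the $\psi'$-generic member of the packet of $\sigma$. Then (1) holds by (V4).

Let $\tau''$ be the $\psi'$-generic constituent of $i_{M_1'}^{M'}\sigma'_{\lambda_1}$. It is tempered, by Theorem B for $M$ and $M'$. By (V3), it has the same infinitesimal parameter as $\tau$.

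A bounded parameter $\phi$ is determined by its infinitesimal parameter. Indeed, polar decomposition recovers $\phi|_{W_F}$ and the neutral element of the $\mathfrak{sl}_2$-triple. The neutral element determines the triple up to conjugacy in the centralizer of $\phi(W_F)$.

Hence $\tau''=\tau'$ by (V2), and Theorem A shows that $I(P,\tau,\nu)$ is irreducible. This proves $3\Rightarrow2$. The same argument, applied to any generic member of $\Pi$ and its Whittaker datum, proves $4\Rightarrow2$. ∎
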